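\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sphere}[1]{\mathbb S^{#1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Degeneracy and degree of CR maps of the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Sala, Lamel, Reiter and Son conjectured that an $s$-degenerate CR map
$\Sphere3\to\Sphere{2N-1}$ with $s>0$ and independent components has degree
$k=N-s-1$, and they proved this for $k=2$. We decide the conjecture for every
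$N$ and $s$: it holds if and only if $s>\binom{k-1}{2}$. For $k\ge6$ we show
that every counterexample on the threshold $s=\binom{k-1}{2}$ has degree $k+1$
and is built on a plane cubic curve. More generally, we bound the degree of any
such map in terms of its degeneracy, with Meylan's bound as the nondegenerate
case. We also prove that in a highly degenerate map of degree greater than $k$,
all but a bounded number of the components have a common factor.
\end{abstract}

\maketitle

\section{Introduction}

The unit sphere $\Sphere{2n-1}\subset\C^n$ is the most symmetric strictly
pseudoconvex hypersurface, and CR maps between spheres are the basic test case
for mapping problems in positive codimension. They are least rigid when the
source is $\Sphere3$. In this paper a \emph{sphere map} is a nonconstant smooth
CR map $H\colon\Sphere3\to\Sphere{2N-1}$. By theorems of Forstneri\v c
\cite{Fo} and Cima--Suffridge \cite{CS}, it is the restriction of a rational
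map without poles in the closed ball. We write $d$ for its degree. Two sphere
maps are \emph{equivalent} if they differ by automorphisms of the source and
the target. We call $H$ \emph{full} if its image lies in no affine hyperplane.
Every sphere map is equivalent to a full map padded with zeros.

Faran \cite{Fa82} showed that there are four equivalence classes for $N=3$. One
of them is the cubic $(z^3,\sqrt3\,zw,w^3)$. Lebl \cite{Le} classified the maps
of degree two, and normal forms in degree three were recently found in
\cite{DJ}. Meylan \cite{Me} proved that $d\le N(N-1)/2$. For monomial maps the
sharp bound is $2N-3$, by D'Angelo--Kos--Riehl \cite{DKR}, and Hu--Shi--Yuan
\cite{HSY} established this bound for all maps with $N=4$.

A finer invariant than $N$ is the \emph{degeneracy} $s$ introduced by Lamel
\cite{La}, which we recall in Section~\ref{sec:deg}. Throughout the paper we
put
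\[
k=N-s-1 .
\]
Geometrically, $k$ is the dimension of the affine span of the image of a
general complex line. In particular $d\ge k$, and a full map has
$s<\binom{k+1}2$ by Lemma~\ref{lem:size} below.

Della Sala, Lamel, Reiter and Son \cite[Theorem~2]{dSLRS} proved, with the help
of computer algebra, that a map with $k=2$ is quadratic unless its image lies
in a three-dimensional subspace. They conjectured \cite[Conjecture~1]{dSLRS}
that $d=k$ whenever $s>0$ and the components of the map are linearly
independent. We read the last hypothesis in its invariant form, namely that the
map is full. (Otherwise one could append a constant component to a multiple of
Faran's cubic.) Our main result decides this conjecture for every $N$ and $s$.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $s\ge1$, and let $N=k+s+1$.
\begin{enumerate}
\item[(i)] If $s>\binom{k-1}{2}$, then every full $s$-degenerate sphere map
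into $\Sphere{2N-1}$ has degree $k$.
\item[(ii)] If $s\le\binom{k-c}{2}$ for an integer $c$ with $1\le c\le k-2$,
then there is a full $s$-degenerate monomial sphere map into $\Sphere{2N-1}$
of degree $k+c$.
\end{enumerate}
Hence the conjecture holds for the pair $(N,s)$ if and only if
$s>\binom{k-1}{2}$.
\end{theorem}

The smallest counterexample is the $1$-degenerate quartic
\[
(z,w)\longmapsto
\tfrac1{\sqrt2}\bigl(\sqrt2\,z,\ w,\ z^3w,\ \sqrt3\,zw^2,\ w^4\bigr)
\]
into $\Sphere9$, for which the predicted degree is three. Theorem~\ref{thm:main}
can also be stated without assuming fullness. The case $k=2$ of this form is
the theorem from \cite{dSLRS} quoted above.

\begin{corollary}\label{cor:main}
Let $k\ge2$. An $(N-k-1)$-degenerate sphere map into $\Sphere{2N-1}$ either has
degree $k$, or its image lies in an affine subspace of dimension
$\binom k2+2$. This dimension cannot be lowered for any $k$.
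\end{corollary}

Below the threshold the degeneracy no longer determines the degree, but it
still controls the excess $d-k$.

\begin{theorem}\label{thm:bound}
Let $H$ be a full sphere map and let $0\le c\le k-1$. If $s\ge\binom{k-c}{2}$,
then
\[
d\le k+\binom{c+1}{2}.
\]
\end{theorem}

For $s=0$ and $c=k-1$ this is Meylan's bound. For $c=1$ it is attained, by
Theorem~\ref{thm:main}(ii).

Next we describe the maps for which the conjecture fails. Let $S_j$ be the
space of forms of degree $j$ in three variables. Let $V\subset S_d$ be the span
of the homogenized numerators and denominator of $H$.

\begin{theorem}\label{thm:cubic}
Let $k\ge6$, and let $H$ be a full sphere map with $s=\binom{k-1}{2}$ and
$d\ne k$. Then $d=k+1$, and there are a cubic form $\varphi$ and forms
$f_1,f_2,f_3\in S_d$ such that
\[
V=\varphi S_{k-2}\oplus\Span\{f_1,f_2,f_3\}.
\]
For a general line $\ell$, the restrictions of $f_1,f_2,f_3$ to the scheme
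$\ell\cap\{\varphi=0\}$ span a space of dimension two.
\end{theorem}

Thus $[f_1:f_2:f_3]$ maps the cubic curve $\{\varphi=0\}$ to the plane and
takes collinear triples to collinear triples. Faran's cubic gives examples of
this kind, and there are others; see Section~\ref{sec:examples}. A similar
structure persists further below the threshold.

\begin{theorem}\label{thm:structure}
For every $c\ge1$ there is a number $k_0(c)$ with the following property. Let
$H$ be a full sphere map with $k\ge k_0(c)$, $s\ge\binom{k-c}{2}$ and $d>k$.
Then there is a form $\varphi$ with $3\le\deg\varphi\le\binom{c+2}{2}$ whose
multiples make up a subspace of codimension at most $\binom{c+2}2$ in $V$. If
moreover $s>\binom{k-c}{2}$, then $d\le k+\binom c2$.
\end{theorem}

The case $c=2$, together with Theorem~\ref{thm:main}, locates the second
threshold as well.

\begin{corollary}\label{cor:second}
Let $k\ge k_0(2)$. The largest degree of a full $s$-degenerate sphere map into
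$\Sphere{2N-1}$, where $N=k+s+1$, equals $k+1$ if
$\binom{k-2}2<s\le\binom{k-1}{2}$. It is at least $k+2$ if
$1\le s\le\binom{k-2}{2}$.
\end{corollary}

We do not determine the largest degree for $s\le\binom{k-2}2$, and we do not
know whether Theorem~\ref{thm:cubic} holds for $k=3,4,5$. The classification of
the nondegenerate maps into $\Sphere7$ is also not addressed here.

The proofs use no computer calculations. We restrict $V$ to the generic line
and differentiate with respect to the parameters of that line. There are two
main steps. First, the degrees of the relations among the restricted components
have no gaps. This is an argument of Grauert--M\"ulich type \cite{OSS}, in which
the Lorentzian signature of the target takes the place of semistability.
Second, a large degeneracy singles out finitely many points on each line, and
we prove that these points lie on a curve that does not depend on the line.

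Several of the ideas have precedents. Studying sphere maps through the spans of
their Segre varieties goes back to Faran \cite{Fa86}; see also \cite{Re,AHLN}.
The layers of Section~\ref{sec:size} are familiar from the theory of generic
initial ideals \cite{Gr}. They appear in \cite[Lemma~2.2]{HSY}, which gives a
short treatment of the case $k=2$, $N=4$. Surfaces with a two-parameter family
of plane or space curves were studied by C.~Segre \cite{Se}, and maps taking
lines to plane curves were classified by Petrushchenko and Timorin \cite{PT}.
In higher source dimension, maps of geometric rank and degeneracy rank at most
two are classified in \cite{CJY}. Our examples come from D'Angelo's tensor
operation and his group-invariant maps \cite{DA}.

The paper is arranged as follows. Section~\ref{sec:prelim} expresses the
degeneracy in terms of the generic line and bounds the size of the image.
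Section~\ref{sec:relations} treats the relations among the components, and
Section~\ref{sec:curve} produces the fixed curve. Section~\ref{sec:proofs}
contains the proofs of the theorems and the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homogeneous coordinates}
On $\C^{n+1}$, for $n=2$ and $n=N$, we use the Hermitian form
\[
\langle Z,W\rangle=-Z_0\overline W_0+Z_1\overline W_1+\dots+Z_n\overline W_n .
\]
We identify $(z,w)\in\C^2$ with $[1:z:w]\in\PP^2$, and we write $W^\perp$ for
the line $\{Z:\langle Z,W\rangle=0\}$. A sphere map of degree $d$ is given by a
vector $F=(F_0,\dots,F_N)$ of forms in $S_d$ without common factor, where $F_0$
is the denominator. These forms span $V$, and the map is full exactly when
$\dim V=N+1$. Polarizing the equation $\|H\|^2=1$ gives
\begin{equation}\label{eq:mapping}
\langle F(Z),F(W)\rangle=0\qquad\text{whenever}\quad\langle Z,W\rangle=0 .
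\end{equation}

\subsection{Degeneracy}\label{sec:deg}
Let $L=w\,\partial/\partial\bar z-z\,\partial/\partial\bar w$, which spans the
CR vector fields of $\Sphere3$. For sphere maps the definition of \cite{La}
takes the following form.

\begin{definition}
The degeneracy of $H$ at $p\in\Sphere3$ is
$s(p)=N-\dim\Span\{L^j\overline H(p):j\ge0\}$. The map is
\emph{$s$-degenerate} if $s(p)=s$ on a nonempty open subset of $\Sphere3$.
\end{definition}

\begin{lemma}\label{lem:rank}
Every sphere map is $s$-degenerate for exactly one $s$. The restriction of $V$
to a general line has dimension $N-s=k+1$.
\end{lemma}

\begin{proof}
The coefficients of $L$ are holomorphic, so $L^j\overline H(p)$ is the
conjugate of the $j$-th derivative of $H$ at $p$ along the tangent line
$p^\perp$. Hence $N-s(p)$ is the dimension of the span of the restrictions of
$F_1,\dots,F_N$ to $p^\perp$. By \eqref{eq:mapping}, the restriction of $F_0$
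lies in this span. The dimension of $V|_\ell$ is constant on a nonempty Zariski
open set of lines $\ell$. This set contains $p^\perp$ for all $p$ in a dense
open subset of $\Sphere3$, because a complex algebraic curve meets $\Sphere3$
in a nowhere dense set.
\end{proof}

In particular $k$ and $d$ are unchanged under equivalence and under removal of
zero components. \emph{From here until Section~\ref{sec:examples}, $H$ is
full.}

\subsection{The generic line}
Let $(x,y)$ be affine coordinates on $\PP^2$. They need not be $(z,w)$, and the
line at infinity will be specified below. We regard $V$ as a space of
polynomials in $x,y$ of degree at most $d$. Put
\[
K=\C(\alpha,\beta),\qquad \eta=y-\alpha x-\beta,\qquad V_K=K\otimes V .
\]
Let $R_j\subset K[x,y]$ and $P_j\subset K[x]$ be the spaces of polynomials of
degree at most $j$. Both are zero for $j<0$. For $f\in K[x,y]$ we write
$f|=f(x,\alpha x+\beta)$ for the restriction to the generic line $\eta=0$.

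The derivations $\partial_\alpha$ and $\partial_\beta$ act on the coefficients
of polynomials in $K[x,y]$. They preserve $V_K$, and
\[
\partial_\alpha\eta=-x,\qquad\partial_\beta\eta=-1 .
\]
The derivation
\[
D=\partial_\alpha-x\,\partial_\beta
\]
annihilates $\eta$, so it commutes with restriction. Substituting
$y=\alpha x+\beta$ identifies $\C[\alpha,\beta,x]$ with $\C[\alpha,x,y]$. Under
this identification $D$ becomes differentiation in $\alpha$ with $x$ and $y$
fixed.

\begin{lemma}\label{lem:full}
If $\varphi\in\C[x,y]$ divides every element of $V_K\cap\eta R_{d-1}$, then
$\varphi$ is constant.
\end{lemma}

\begin{proof}
Write the line $\eta=0$ as $W^\perp$, where $\overline W$ depends affinely on
$(\alpha,\beta)$. By \eqref{eq:mapping}, $\langle F(\cdot),F(W)\rangle$ is an
element of $V_K\cap\eta R_{d-1}$. Its values for general
$(\alpha,\beta)\in\C^2$ span $V$, since $F_0,\dots,F_N$ are linearly
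independent. So $\varphi$ divides every element of $V$, and these have no
common factor.
\end{proof}

\subsection{Bounds on the size of the image}\label{sec:size}
For $j\ge0$ define the \emph{layers}
\[
U_j=\{\,g|\ :\ g\in R_{d-j},\ \eta^jg\in V_K\}\subset P_{d-j},
\qquad u_j=\dim_KU_j .
\]
They are the graded pieces of the filtration of $V_K$ by powers of $\eta$.
Lemma~\ref{lem:rank} therefore gives
\begin{equation}\label{eq:sum}
u_0=k+1,\qquad u_1+u_2+\dots=s+1 .
\end{equation}

\begin{lemma}\label{lem:layers}\
\begin{enumerate}
\item[(i)] $U_{j+1}+xU_{j+1}\subset U_j$ for all $j\ge0$.
\item[(ii)] If $U\subset K[x]$ has finite dimension $n\ge1$, then
$\dim(U+xU)\ge n+1$. Equality implies that $U=gP_{n-1}$ for some $g\in K[x]$.
\end{enumerate}
In particular $u_{j+1}\le\max(u_j-1,0)$.
\end{lemma}

\begin{proof}
If $\eta^{j+1}g\in V_K$, then $V_K$ contains its derivatives
\[
\eta^j\bigl(-(j+1)g+\eta\,\partial_\beta g\bigr)\quad\text{and}\quad
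\eta^j\bigl(-(j+1)xg+\eta\,\partial_\alpha g\bigr).
\]
This proves (i). The inequality in (ii) follows by looking at an element of $U$
of highest degree. If equality holds, then $U'=\{g:g,xg\in U\}$ has dimension
$n-1$. For $n>1$ the inequality gives $U'+xU'=U$, and we conclude by induction.
\end{proof}

We attach two integers to $U_0$. The first is
\[
m=\dim U_0',\qquad\text{where}\quad U_0'=\{g\in K[x]:g,xg\in U_0\}.
\]
The second is the largest integer $a$ such that $hP_a\subset U_0$ for some
nonzero $h\in K[x]$. We fix such an $h$ and put
\[
\nu=k-m,\qquad e=d-a,\qquad r=k-a .
\]
We have $U_1\subset U_0'$ and $hP_{a-1}\subset U_0'$. Together with
\eqref{eq:sum} and Lemma~\ref{lem:layers} this gives
\begin{equation}\label{eq:basic}
1\le u_1\le m\le k,\qquad a\le m,\qquad U_j=0\quad\text{for }j>a .
\end{equation}

The space $P_j$ is the space of forms of degree $j$ on the generic line. So all
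these objects are independent of the affine coordinates, and $h$ is a form of
degree $e$ on the generic line. Its zeros sweep out finitely many irreducible
surfaces in the variety of pairs (point, line through the point). For all but
finitely many lines $\ell_\infty$, none of these surfaces consists of the pairs
whose point lies on $\ell_\infty$. We take such an $\ell_\infty$ as the line at
infinity. Then $h$ has degree exactly $e$ as a polynomial in $x$.

\begin{lemma}\label{lem:size}
We have $s<\binom{m+1}{2}$. Moreover, one of the following holds.
\begin{enumerate}
\item[(A)] $a=m$ and $h\in U_2$.
\item[(B)] $u_2\le\max(m-2,0)$ and $s\le\binom m2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and Lemma~\ref{lem:layers}, $u_j\le\max(m+1-j,0)$ for
$j\ge1$. Summing gives $s+1\le\binom{m+1}2$. If $u_2\le\max(m-2,0)$, the same
summation gives $s+1\le m+\binom{m-1}{2}=\binom m2+1$, which is (B).

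Otherwise $u_2=m-1\ge1$. Then $U_2+xU_2=U_1=U_0'$, and
Lemma~\ref{lem:layers}(ii) shows that $U_2=gP_{m-2}$ for some $g$. Hence
$U_0'=gP_{m-1}$ and $gP_m\subset U_0$, so $a=m$. Now $hP_{m-1}=gP_{m-1}$, so
$h$ is a scalar multiple of $g$ and lies in $U_2$.
\end{proof}

Since $m\le k$, we obtain $s<\binom{k+1}2$, that is, $N<\binom{k+2}2$; compare
\cite[Lemma~3]{dSLRS}. Example~\ref{ex:T} shows that this bound is attained.

\section{Relations along the generic line}\label{sec:relations}

\begin{lemma}\label{lem:nogap}
We have $k+\nu\le d\le k+\binom{\nu+1}{2}$.
\end{lemma}

\begin{proof}
Consider the module of relations
\[
\cS=\Bigl\{\sigma\in K[x]^{N+1}:\ \sum_i\sigma_i\,F_i|=0\Bigr\},
\]
and let $\cS_n$ be the space of its elements of degree at most $n$. The forms
$F_i$ have finitely many common zeros, so they have none on the generic line.
By the Hilbert--Burch theorem for binary forms (see \cite[Chapter~3]{Ei}),
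$\cS$ has a basis $\sigma^1,\dots,\sigma^N$ of degrees $d_1,\dots,d_N\ge0$ with
\[
d_1+\dots+d_N=d,\qquad
\cS_n=\bigoplus_iP_{n-d_i}\,\sigma^i\quad\text{for all }n .
\]
We have $\dim\cS_0=s+1$ and
\[
\dim\cS_1=2(N+1)-\dim(U_0+xU_0)=2(s+1)+m .
\]
So $s+1$ of the $d_i$ equal $0$, exactly $m$ of them equal $1$, and the
remaining $\nu$ are at least $2$. This gives $d\ge m+2\nu=k+\nu$. We claim that
the $d_i$ omit no integer between $0$ and their maximum. Granting this,
\[
d\le m+\bigl(2+3+\dots+(\nu+1)\bigr)=k+\binom{\nu+1}{2}.
\]

Suppose that, for some $n\ge0$, no $d_i$ equals $n+1$ but some $d_i$ is larger.
Let $E\subset K(x)^{N+1}$ be the $K(x)$-span of $\cS_n$. Then $\dim E\le N-1$
and $\cS_{n+1}\subset E$. Since $D(F_i|)=0$, we have $D\cS_n\subset\cS_{n+1}$.
Thus $E$ is stable under $D$, and so is its annihilator, which has dimension at
least two.

Take the reduced echelon basis of the annihilator. Applying $D$ to a basis
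vector gives an element of the annihilator with zeros in all pivot positions,
which is therefore zero. So the basis vectors have entries in $\C(x,y)$, where
$y=\alpha x+\beta$. After clearing denominators and homogenizing, we obtain a
vector of forms $\xi\colon\C^3\to\C^{N+1}$ with $\xi\wedge F\not\equiv0$ whose
restriction is annihilated by $\cS_0$.

Consequently, for $\ell$ in a nonempty Zariski open set $\Omega$ of lines,
every linear form that vanishes on $F(\ell)$ also vanishes on $\xi(\ell)$. In
other words,
\begin{equation}\label{eq:xi1}
\xi(\ell)\subset\Span F(\ell)\qquad\text{for }\ell\in\Omega .
\end{equation}
By \eqref{eq:mapping} and continuity it follows that
\begin{equation}\label{eq:xi2}
\langle\xi(Z),F(W)\rangle=0\qquad\text{whenever}\quad\langle Z,W\rangle=0 .
\end{equation}

Now let $p\in\Sphere3$ with $p^\perp\in\Omega$. Since $p\in p^\perp$, the
vector $\xi(p)$ lies in $\Span F(p^\perp)$ by \eqref{eq:xi1}. It is orthogonal
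to this span by \eqref{eq:xi2}. Hence $\xi(p)$ and $F(p)$ are mutually
orthogonal null vectors. The form on $\C^{N+1}$ has only one negative
eigenvalue, so they are linearly dependent. Thus $\xi\wedge F$ vanishes on a
dense subset of $\Sphere3$, hence identically. This contradiction proves the
claim.
\end{proof}

\section{The fixed curve}\label{sec:curve}

In this section we assume $d>k$, so that $e\ge1$. Let $A=K[x]/(h)$, and let
$\cU\subset A$ be the image of $U_0$. The multiples of $h$ in $P_d$ form the
subspace $hP_a$ of $U_0$. Hence $\dim\cU=r$, and a polynomial in $P_d$ lies in
$U_0$ as soon as its class lies in $\cU$. Put
\[
\cU_j=\{g\in A:gP_j\subset\cU\}.
\]

\begin{lemma}\label{lem:quotient}\
\begin{enumerate}
\item[(i)] $\cU$ contains no nonzero ideal of $A$, and
$\dim\cU_j\le\max(r-j,0)$.
\item[(ii)] If $a=m$, then $\cU_1=0$.
\item[(iii)] $s+1\le\binom{a+1}{2}+\binom r2$.
\end{enumerate}
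\end{lemma}

\begin{proof}
(i) A nonzero ideal of $A$ is generated by a divisor $h_1$ of $h$ of degree
$e_1<e$. If it were contained in $\cU$, we would have
$h_1P_{d-e_1}\subset U_0$, contrary to the maximality of $a$. If
$\cU_{j+1}=\cU_j$, then $\cU_j$ is stable under multiplication by $x$. It is
then an ideal, hence zero. So the spaces $\cU_j$ decrease strictly until they
vanish.

(ii) Represent an element of $\cU_1$ by a polynomial $g$ of degree less than
$e$. Then $g,xg\in U_0$. If $a=m$, then $U_0'=hP_{a-1}$, so $g=0$.

(iii) By Lemma~\ref{lem:layers}(i), reduction modulo $h$ maps $U_j$ into
$\cU_j$. Its kernel lies in $hP_{a-j}$. Hence
$u_j\le\max(a+1-j,0)+\max(r-j,0)$, and we sum over $j\ge1$.
\end{proof}

A priori the zeros of $h$ move freely with the line. The next lemma is the key
step. It shows that one sufficiently deep layer confines them to a curve.

\begin{lemma}\label{lem:fixed}
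Let $x_1,\dots,x_\rho$ be the distinct roots of $h$ in an algebraic closure
$\overline K$ of $K$. Suppose that a nonzero $g\in U_j$ vanishes to order at
most $\mu$ at each $x_i$, and that
\begin{equation}\label{eq:deep}
(\rho-1)\mu+e\le j+1 .
\end{equation}
Then $h$ is a scalar multiple of $\varphi|$ for some $\varphi\in\C[x,y]$ of
degree $e$.
\end{lemma}

\begin{proof}
The derivations $\partial_\alpha,\partial_\beta$ extend uniquely to
$\overline K$, and so $D$ acts on $\overline K[x]$. Let $e_i$ be the
multiplicity of $x_i$ as a root of $h$. We fix one root, say $x_1$, and let
$n\le\mu$ be the order of $g$ at $x_1$.

\emph{Step 1: a functional supported on the roots.}
By Lemma~\ref{lem:quotient}(i), $\cU_i=0$ for large $i$. This is a linear
condition, so it persists over $\overline K$. Hence $\overline K\otimes\cU$
does not contain the one-dimensional ideal spanned by $h/(x-x_1)$. There is
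therefore a functional
\[
\Lambda(f)=\sum_{i=1}^{\rho}\ \sum_{l<e_i}\gamma_{il}\,f^{(l)}(x_i),
\qquad\gamma_{il}\in\overline K,\quad\gamma_{1,e_1-1}\ne0,
\]
which vanishes on $U_0$.

\emph{Step 2: differentiating along pencils.}
Choose $\tilde g\in R_{d-j}$ with $\tilde g|=g$ and $\eta^j\tilde g\in V_K$.
For $t\in\C$ put $D_t=\partial_\alpha-t\,\partial_\beta$, so that
$D_t\eta=t-x$ and $D_t^2\eta=0$. Then $U_0$ contains
\[
\bigl(D_t^{\,j+n}(\eta^j\tilde g)\bigr)\big|
=\frac{(j+n)!}{n!}\,(t-x)^j\,g_n(x,t),
\qquad\text{where}\quad g_n(x,t)=(D_t^{\,n}\tilde g)\big| .
\]
The polynomial $g_n$ has degree at most $n$ in $t$. Since $\partial_\alpha$ and
$\partial_\beta$ annihilate $x$, we have $g_n(x,x)=D^ng$. Apply $\Lambda$ in
the variable $x$, and note that $e_i\le j+1$ by \eqref{eq:deep}. We obtain an
identity of polynomials in $t$,
\begin{equation}\label{eq:jordan}
\sum_{i=1}^{\rho}(t-x_i)^{j+1-e_i}B_i(t)=0,\qquad\deg B_i<n+e_i .
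\end{equation}
The lowest power of $t-x_1$ in the first summand arises only when $e_1-1$
derivatives fall on $(t-x)^j$. Hence $B_1(x_1)$ is a nonzero multiple of
$(D^ng)(x_1)$.

\emph{Step 3: separating the roots.}
The $i$-th summand in \eqref{eq:jordan} is a linear combination of the
polynomials
\[
\partial_x^l(t-x)^{j+n}\big|_{x=x_i},\qquad 0\le l<n+e_i .
\]
Altogether there are $\rho n+e$ of these, and $\rho n+e\le j+n+1$ by
\eqref{eq:deep}. They are linearly independent; this is the classical lemma of
Jordan in the theory of binary forms. Indeed, a relation among them is a
combination of the functionals $f\mapsto f^{(l)}(x_i)$ that annihilates
$(t-x)^{j+n}$ for all $t$. It therefore annihilates all polynomials in $x$ of
degree at most $j+n$, and it is trivial by Hermite interpolation. We conclude
that $B_1=0$, and so $(D^ng)(x_1)=0$.

\emph{Step 4: the curve.}
Write $g=(x-x_1)^ng_1$ with $g_1(x_1)\ne0$. Then
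\[
D^ng\equiv n!\,\bigl(D(x-x_1)\bigr)^ng_1\pmod{x-x_1}.
\]
It follows that $n\ge1$ and that $D(x-x_1)$ vanishes at $x=x_1$. Let
$h_1\in\C[\alpha,\beta,x]$ be the irreducible polynomial with root $x_1$. By
the product rule, $Dh_1$ also vanishes at $x_1$. So $h_1$ divides $Dh_1$ in
$\C[\alpha,\beta,x]=\C[\alpha,x,y]$. In the latter ring $D$ lowers the degree
in $\alpha$. Hence $Dh_1=0$, that is, $h_1\in\C[x,y]$.

The root $x_1$ was arbitrary, so this applies to every irreducible factor of
$h$. Thus $h$ is a scalar multiple of $\varphi|$ with $\varphi\in\C[x,y]$, and
$\deg\varphi=\deg_x\varphi|=e$.
\end{proof}

Once the curve is fixed, most of $V$ vanishes on it.

\begin{lemma}\label{lem:divide}
Suppose that $h$ is a scalar multiple of $\varphi|$, where $\varphi\in\C[x,y]$
has degree $e$. Then the multiples of $\varphi$ form a subspace of codimension
at most $\binom{r+1}{2}$ in $V$. Moreover $a<m$.
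\end{lemma}

\begin{proof}
Filter $V_K$ by the subspaces
\[
V^j=V_K\cap\bigl(\eta^jR_{d-j}+\varphi R_a\bigr).
\]
Then $V^0=V_K$. The space $V^{d+1}=V_K\cap\varphi R_a$ is spanned by the
multiples of $\varphi$ in $V$.

To an element $\eta^jf+\varphi f'$ of $V^j$ we assign the class of $f|$ in $A$.
This is well defined because $\eta$ and $\varphi$ are coprime. If the class is
zero, then $f\in\varphi R_{a-j}+\eta R_{d-j-1}$. So the kernel of this map is
$V^{j+1}$.

Since $\varphi$ has constant coefficients, $\partial_\alpha$ and
$\partial_\beta$ preserve $\varphi R_a$. Apply
$\partial_\alpha^i\partial_\beta^{j-i}$ to $\eta^jf+\varphi f'$ and restrict to
the generic line. This shows that the class of $x^if|$ lies in $\cU$ for
$0\le i\le j$. Hence $V^j/V^{j+1}$ embeds in $\cU_j$, and the bound on the
codimension follows from Lemma~\ref{lem:quotient}(i).

If $a=m$, then $\cU_j=0$ for all $j\ge1$ by Lemma~\ref{lem:quotient}(ii). So
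$V^1=V^{d+1}$, and $\varphi$ divides every element of $V_K\cap\eta R_{d-1}$. As
$e\ge1$, this contradicts Lemma~\ref{lem:full}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The degree}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Lemma~\ref{lem:size}, $\binom{k-c}2\le s<\binom{m+1}{2}$. Hence $m\ge k-c$,
that is, $\nu\le c$. Now apply Lemma~\ref{lem:nogap}.
\end{proof}

\begin{lemma}\label{lem:nu1}
If $\nu=1$, then $d=k+1$ and alternative \textup{(B)} of Lemma~\ref{lem:size}
holds.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nogap} gives $d=k+1$. Suppose that (A) holds. Then $a=m=k-1$, so
$e=2$, and $h\in U_2$. We apply Lemma~\ref{lem:fixed} with $j=2$ and $g=h$.
Either $\rho=2$ and $\mu=1$, or $\rho=1$. In both cases \eqref{eq:deep} holds.
Lemma~\ref{lem:divide} then gives $a<m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
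Suppose that $d>k$. Then $\nu\ge1$ by Lemma~\ref{lem:nogap}. If $\nu\ge2$,
Lemma~\ref{lem:size} gives $s<\binom{m+1}2\le\binom{k-1}2$. If $\nu=1$,
Lemma~\ref{lem:nu1} gives $s\le\binom m2=\binom{k-1}2$. Both contradict the
hypothesis.
\end{proof}

Part (ii) is proved in Section~\ref{sec:examples}.

\subsection{The structure of the maps with $d>k$}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
We have $\nu\ge1$ because $d>k$, and $\nu\le1$ because
$\binom{k-1}2=s<\binom{m+1}2$. By Lemma~\ref{lem:nu1},
\[
d=k+1,\qquad u_1\le k-1,\qquad u_j\le\max(k-1-j,0)\quad\text{for }j\ge2 .
\]
These bounds add up to $\binom{k-1}2+1=s+1$. By \eqref{eq:sum} they are all
equalities. In particular there is a nonzero $g\in U_{k-2}\subset P_3$.

It follows that $a\ge k-2$, so $e\le3$ and $r\le2$. Since $\cU_{k-2}=0$ by
Lemma~\ref{lem:quotient}(i), $h$ divides $g$. Thus $g$ vanishes at all $\rho$
roots of $h$, and its order at each of them is at most $\mu=4-\rho$. We get
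\[
(\rho-1)\mu+e\le2+3\le k-1 ,
\]
so Lemmas~\ref{lem:fixed} and~\ref{lem:divide} apply with $j=k-2$. They give
$a<m=k-1$. Hence $a=k-2$, $e=3$ and $r=2$.

They also give a cubic $\varphi$ whose multiples have codimension at most $3$
in $V$. We have $\dim V=k+s+2=\binom k2+3$ and $\dim S_{k-2}=\binom k2$.
Therefore $V$ contains $\varphi S_{k-2}$ with codimension exactly $3$. The last
assertion of the theorem is the equality $\dim\cU=r=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix $c$ and let $k$ be large. The implied constants below depend only on $c$.
By Theorem~\ref{thm:bound}, $d\le k+\binom{c+1}2$. Let $J$ be the largest index
with $U_J\ne0$. Since $u_j\le k+1-j$ for $j\le J$, we have $J\le k$ and
\[
\binom{k-c}{2}<s+1\le\binom{k+1}2-\binom{k+1-J}{2}.
\]
Hence $\binom{k+1-J}2<(c+1)k$, so $k-J=O(\sqrt k)$. As $a\ge J$, we get
$r\le k/2$ for large $k$.

The right-hand side in Lemma~\ref{lem:quotient}(iii) is
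$\binom{k+1-r}{2}+\binom r2$, which is nonincreasing in $r$ for $r\le k/2$. If
$r\ge c+2$, we would get
\[
s+1\le\binom{k-c-1}{2}+\binom{c+2}2\le\binom{k-c}2
\]
for large $k$, contrary to the hypothesis. Therefore
\[
r\le c+1,\qquad e=d-k+r\le\binom{c+2}{2}.
\]

Take any nonzero $g\in U_J$. Its degree is at most $d-J=O(\sqrt k)$, and
$\rho\le e=O(1)$. So \eqref{eq:deep} holds for large $k$ with $j=J$ and
$\mu=d-J$. Lemmas~\ref{lem:fixed} and~\ref{lem:divide} give a form $\varphi$ of
degree $e$ whose multiples have codimension at most
$\binom{r+1}2\le\binom{c+2}2$ in $V$. They also give $a\le m-1=k-\nu-1$. With
Lemma~\ref{lem:nogap} this yields $e=d-a\ge2\nu+1\ge3$.

Finally, since $a<m$, alternative (B) of Lemma~\ref{lem:size} holds, so
$s\le\binom m2$. If $s>\binom{k-c}2$, it follows that $\nu\le c-1$. Then
$d\le k+\binom c2$ by Lemma~\ref{lem:nogap}.
\end{proof}

\subsection{Examples and properties of the maps}\label{sec:examples}
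We write $X=|z|^2$ and $Y=|w|^2$. A polynomial in $X,Y$ with nonnegative
coefficients and no constant term, which equals $1$ on the line $X+Y=1$, is the
squared norm of a full monomial sphere map.

\begin{example}\label{ex:T}
Let $b\ge1$, and let $B$ be any set of exponents $\gamma$ with $0<|\gamma|<b$.
There are $\binom{b+1}2-1$ such exponents in all. For small $\varepsilon>0$ the
polynomial
\begin{equation}\label{eq:spread}
(X+Y)^b+\varepsilon\sum_{\gamma\in B}X^{\gamma_1}Y^{\gamma_2}
\bigl(1-(X+Y)^{b-|\gamma|}\bigr)
\end{equation}
defines a full monomial map $T$ of degree $b$ with $b+1+|B|$ components. The
monomials of degree $b$ in $z,w$ already restrict to all forms of degree $b$ on
a general line. So $T$ has $k=d=b$ and $s=|B|$. Thus every degeneracy
$0\le s<\binom{k+1}2$ occurs with $d=k$.
\end{example}

\begin{lemma}\label{lem:glue}
Write the map of Example~\ref{ex:T} as $T=(T',\lambda w^b)$. Let $G$ be a full
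sphere map with invariants $k_G,s_G,d_G$. Then
\[
H=\Bigl(T',\ \tfrac{\lambda}{\sqrt2}\,w^b,\ \tfrac{\lambda}{\sqrt2}\,w^b\,G\Bigr)
\]
is a full sphere map with $k=k_G+b$, $s=s_G+|B|+1$ and $d=d_G+b$.
\end{lemma}

\begin{proof}
Clearly $\|H\|=1$ on $\Sphere3$. Let $N_G$ be the number of components of $G$,
let $G_0$ be its homogeneous denominator, and let $V_T$ and $V_G$ be the spaces
of forms of $T$ and $G$. The form $G_0$ does not vanish at the origin, so it is
coprime to $Z_2$. The homogenized components and denominator of $H$ span
\[
V=G_0V_T+Z_2^b\,V_G .
\]
A common factor of $V$ divides $G_0Z_0^b$ and $G_0Z_2^b$. Hence it divides
$G_0$, and then every element of $V_G$. So there is none, and $d=d_G+b$.

Because $G_0$ and $Z_2$ are coprime, the two summands intersect exactly in
$\C\,G_0Z_2^b$. The same holds after restriction to a general line. Thus
\[
\dim V=(b+2+|B|)+(N_G+1)-1,\qquad k+1=(b+1)+(k_G+1)-1 .
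\]
The map $H$ has $N=b+1+|B|+N_G$ components. So it is full, and
$s=N-k-1=s_G+|B|+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $G$ be D'Angelo's group-invariant map of degree $2c+1$ \cite{DA,DKR}. It is
given by the identity
\[
Y^{2c+1}+\sum_{i=0}^{c}\frac{2c+1}{2c+1-i}\binom{2c+1-i}{i}X^{2c+1-2i}Y^i=1
\qquad\text{on }X+Y=1,
\]
and it has $c+2$ components. The $c+1$ monomials $z^{2c+1}(w/z^2)^i$ are
linearly independent on a general line, since $w/z^2$ is not constant there.
They all vanish where $z=0$, so the constant $1$ is not in their span. Hence
$k_G\ge c+1$, which forces $k_G=c+1$ and $s_G=0$.

Apply Lemma~\ref{lem:glue} with $b=k-c-1\ge1$ and $|B|=s-1$. Such a set $B$
exists because $s\le\binom{k-c}2=\binom{b+1}2$. The resulting monomial map has
the prescribed $k$ and $s$, and its degree is $b+2c+1=k+c$.
\end{proof}

\begin{proof}[Proof of the corollaries]
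For Corollary~\ref{cor:main} we may assume that the map is full, since passing
to the affine span of the image changes neither $k$ nor $d$. If $d\ne k$, then
Theorem~\ref{thm:main}(i) gives $N\le k+\binom{k-1}2+1=\binom k2+2$. Equality
is attained by Faran's cubic for $k=2$, and by Theorem~\ref{thm:main}(ii) for
$k\ge3$. Corollary~\ref{cor:second} follows from Theorem~\ref{thm:structure}
with $c=2$ and from Theorem~\ref{thm:main}(ii) with $c=1$ and $c=2$.
\end{proof}

We close with two families of maps on the threshold. They show that the cubic
of Theorem~\ref{thm:cubic} can be smooth or reducible, and that the maps in
that theorem need not arise from Lemma~\ref{lem:glue}.

\begin{example}
In Lemma~\ref{lem:glue} take $b=k-2\ge1$ and the largest possible $B$. Let $G$
be Faran's cubic followed by an automorphism of the target ball. Then
$s=\binom{k-1}2$, $d=k+1$ and
\[
V=G_0S_{k-2}+Z_2^{k-2}\Span\{Z_0^3,\,Z_1^3,\,Z_2^3,\,Z_0Z_1Z_2\}.
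\]
Here $\varphi=G_0$. For a suitable automorphism it is the smooth cubic
$Z_0^3+\delta(Z_1^3+Z_2^3)$ with $\delta\neq0$ small.
\end{example}

\begin{example}
Let $k\ge4$ be even and $d=k+1$. On $X+Y=1$ we have
\[
X^d+Y^d+XY\,\theta=1,\qquad
\theta=\sum_{i=1}^{k-1}\Bigl(\binom ki-(-1)^i\Bigr)X^{i-1}Y^{k-1-i}.
\]
All coefficients of $\theta$ are positive. We perturb $\theta$ as in
\eqref{eq:spread}, using every $\gamma$ with $0\le|\gamma|<k-2$. This gives a
full monomial sphere map with
\[
V=Z_0Z_1Z_2\,S_{k-2}\oplus\Span\{Z_0^d,\,Z_1^d,\,Z_2^d\}.
\]
On the three points where a general line meets $\{Z_0Z_1Z_2=0\}$, the three
powers span a space of dimension at least two. By \eqref{eq:mapping} the
dimension is exactly two. So $V$ restricts to a space of dimension $k+1$, and
$s=\binom{k-1}2$.

The forms in $V$ have no common zero in $\PP^2$. In contrast, the forms of any
map from Lemma~\ref{lem:glue} vanish on $\{G_0=Z_2=0\}$. Hence this map is not
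equivalent to any map obtained from that lemma.
\end{example}

\end{document}
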